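\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Curvature maps and conjugate points in corank 1]{A Direct Proof of the Li--Zelenko Curvature and Comparison Theorems for Corank 1 sub-Riemannian Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A corank 1 sub-Riemannian structure with a transversal symmetry projects to a Riemannian manifold carrying a magnetic field. Li and Zelenko expressed its curvature maps through the metric and the field, and for a uniform field they bounded the number of conjugate points from both sides. We give short proofs of both results, starting from the linearized equation of a charged particle. For a uniform field, one substitution and one first integral turn this equation into a Sturm--Liouville system with a single integral constraint. The comparison theorem then follows from the min-max principle, without curvature maps or Sturm theory in Lagrange Grassmannians. For an arbitrary field, a similar substitution gives three of the five curvature maps. The other two are read off from the Jacobi field generated by the symmetry.
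\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a manifold of dimension $n\geq3$, and let $\mathcal D\subset TM$ be a corank 1 distribution with a Euclidean structure $\la\cdot,\cdot\ra$. Suppose that a vector field $X_0$ is transversal to $\mathcal D$ and that its flow preserves both $\mathcal D$ and $\la\cdot,\cdot\ra$. Define a 1-form $\omega_0$ by $\omega_0|_{\mathcal D}=0$ and $\omega_0(X_0)=1$. The space $\widetilde M$ of orbits of $X_0$ inherits a Riemannian metric, whose Levi-Civita connection we denote by $\nabla$. The form $d\omega_0$ descends to a closed 2-form $\Omega=\la J\cdot,\cdot\ra$ on $\widetilde M$, the \emph{magnetic field}. The field is \emph{uniform} if $\nabla J=0$. The quotient $\widetilde M$ need exist only locally, since we work along one curve and all local quotients induce the same objects on $\mathcal D$.

\subsection{Normal extremals}
A covector $\lambda\in T_q^*M$ is determined by the vector $p\in\mathcal D_q$ dual to $\lambda|_{\mathcal D_q}$ and by the \emph{charge} $u=\lambda(X_0)$. We regard $p$ as a tangent vector to $\widetilde M$. Let $\pi:T^*M\to M$ be the projection, $\varsigma$ the Liouville form, and $\sigma=-d\varsigma$. Put $h=\frac12|p|^2$ and define $\vec h$ by $i_{\vec h}\sigma=dh$. The \emph{normal extremals} are the curves $\lambda(t)=e^{t\vec h}\lambda$. We always take them in the level set $\mathcal H=\{|p|=1\}$.

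\subsection{Conjugate points and Jacobi curves}
Let $\Pi_\lambda=T_\lambda\mathcal H\cap\ker\pi_*$. The \emph{multiplicity} of a time $\tau>0$ is the dimension of $e^{\tau\vec h}_*\Pi_\lambda\cap\Pi_{\lambda(\tau)}$, and $\tau$ is \emph{conjugate} to $0$ if this dimension is positive. We write $\sharp_T(\lambda(\cdot))$ for the sum of the multiplicities over $(0,T]$.

The images of the spaces $e^{-t\vec h}_*\Pi_{\lambda(t)}$ in the symplectic space $W_\lambda=T_\lambda\mathcal H/\mathbb R\vec h$ form the \emph{Jacobi curve} $\mathfrak J_\lambda(t)$. Its symplectic invariants are the \emph{curvature maps} of Zelenko and Li \cite{ZL}. We recall their definition in subsection \ref{frames}.

\subsection{The problem and earlier work}
Li and Zelenko \cite{LZ} obtained two main results in this setting. The first is a set of formulas for the five curvature maps \cite[\S5, Theorems 1--3]{LZ}. The second is a two-sided estimate of $\sharp_T$ for a contact distribution with a uniform field \cite[\S6, Theorem 1]{LZ}. (Numbers refer to the arXiv version.) They derive the formulas by running the normalization algorithm of \cite{ZL} with the help of a calculus of Lie brackets on $T^*M$. For the estimate, they show that two of the maps vanish when the field is uniform, and then invoke a generalized Sturm theorem for curves in Lagrange Grassmannians.

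Barilari and Rizzi \cite{BR} later compared first conjugate times by means of a Riccati equation, again with the curvature maps as input. These maps were computed for contact structures with $J^2=-\mathrm{Id}$, without a symmetry, in \cite{ABR}, and Grong \cite{G} gave a general algorithm based on affine connections. Second variation arguments that avoid curvature maps are known in dimension three \cite{Ru,H} and, through Riemannian approximation, for Sasakian manifolds \cite{BGKT}. In these cases $J^2$ is scalar. For general $J$, the Jacobi equation contains first order terms that couple the direction $Jp$ to the other directions orthogonal to $p$, and the main task is to remove them.

We do this by an explicit substitution. The curvature formulas are Theorem \ref{curv}, which also corrects two signs (Remark \ref{dictionary}). The comparison theorem is Theorem \ref{comp}. Its proof uses only Lemma \ref{jac} and the min-max principle, so \emph{section \ref{seccomp} can be read directly after section \ref{secjac}}. No result of \cite{LZ} is used.

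Several ingredients are borrowed. The magnetic Jacobi equation is classical; see \cite{DPSU}. The derivative $\nabla_t+\frac u2J$ appears in \cite{BGKT}, and its projection to $p^\perp$ underlies Assenza's magnetic curvature \cite{A}. For fixed charge, Step 1 of the proof of Theorem \ref{curv} is essentially \cite[Proposition 3.1]{AMT}. We write the structural equations in Hamiltonian form as in \cite{BR}. Lemma \ref{sturm} is a constrained Morse index theorem (compare \cite{CM}), proved by the eigenvalue method of Smale \cite{S}; see also \cite{U}. The vector $\alpha$, the curvature identity behind \eqref{RJe}, and the constant curvature models all occur in \cite{LZ}. What we add is the direct reduction in Lemma \ref{reduction}, and Steps 2 and 3 of the proof of Theorem \ref{curv}, which replace the normalization algorithm.

\section{The Jacobi equation on $\widetilde M$}\label{secjac}

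We describe a tangent vector $\xi$ to $T^*M$ by four components $(Y,z,\eta,\nu)$. Here $Y$ is its projection to $\widetilde M$, $z=\omega_0(\pi_*\xi)$, $\eta$ is the covariant derivative of $p$ along $\xi$, and $\nu=du(\xi)$. Since $\varsigma(\xi)=\la p,Y\ra+uz$ and $\nabla$ is torsion free,
\begin{equation}\label{symp}
d\varsigma(\xi_1,\xi_2)=\la\eta_1,Y_2\ra-\la\eta_2,Y_1\ra+\nu_1z_2-\nu_2z_1+u\la JY_1,Y_2\ra .
\end{equation}
As $dh(\xi)=\la p,\eta\ra$, this gives $\vec h=(p,0,-uJp,0)$. So along a normal extremal $u$ is constant, the projection to $M$ is tangent to $\mathcal D$, and the projection $\gamma$ to $\widetilde M$ satisfies
\begin{equation}\label{lorentz}
\dot\gamma=p,\qquad \nabla_tp=-uJp .
\end{equation}

Let $RY=R^\nabla(p,Y)p$ be the Riemannian Jacobi operator. The sign is such that $\la RY,Y\ra$ is a sectional curvature for unit $Y\perp p$. When $Jp\neq0$ we put
\[
\kappa=|Jp|,\qquad e=Jp/\kappa,\qquad C=\{p,e\}^\perp,
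\]
and denote by $P$ the orthogonal projection onto $C$. Thus $\dim C=n-3$.

\begin{lemma}\label{jac}
For $\xi\in T_\lambda\mathcal H$, the components of $e^{t\vec h}_*\xi$ satisfy $\eta=\nabla_tY$, $\nu=\mathrm{const}$, and
\begin{gather}
\nabla_t^2Y+uJ\nabla_tY+u(\nabla_YJ)p+RY=-\nu Jp,\label{J1}\\
\dot z=\la Jp,Y\ra,\qquad \frac d{dt}\la Y,p\ra=-u\la Jp,Y\ra.\label{J2}
\end{gather}
\end{lemma}

\begin{proof}
Take a family of extremals in $\mathcal H$ with variation field $e^{t\vec h}_*\xi$. Differentiating \eqref{lorentz} with respect to the parameter gives $\eta=\nabla_tY$ and \eqref{J1}. The charge is constant on each extremal, so $\nu$ is constant. The projected curves in $M$ are tangent to $\ker\omega_0$, so $\dot z=\Omega(p,Y)$. Finally, $|p|=1$ gives $\la\nabla_tY,p\ra=0$, which by \eqref{lorentz} is the last equation.
\end{proof}

\section{Curvature maps via a change of variables}\label{seccurv}

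In this section the magnetic field is arbitrary, and $Jp\ne0$ along the extremal.

\subsection{Normal moving frames}\label{frames}
Consider a moving Darboux frame $(E_a,E_b,E_c,F_a,F_b,F_c)$ of $W_\lambda$, where $E_c$ and $F_c$ are rows of $n-3$ vectors and $\sigma(E_i,F_j)=\delta_{ij}$. It is called \emph{normal} if $E_a,E_b,E_c$ span $\mathfrak J_\lambda(t)$ and
\begin{align*}
\dot E_a&=E_b,& \dot F_a&=-E_aR_{aa}-E_cR_{ca},\\
\dot E_b&=F_b,& \dot F_b&=-F_a-E_bR_{bb}-E_cR_{cb},\\
\dot E_c&=F_c,& \dot F_c&=-E_aR_{ca}^T-E_bR_{cb}^T-E_cR_{cc}.
\end{align*}
The scalars $R_{aa},R_{bb}$, the vectors $R_{ca},R_{cb}$ and the symmetric matrix $R_{cc}$ represent the \emph{curvature maps}. By \cite{ZL}, two normal frames differ only by a common sign of $E_a,E_b,F_a,F_b$ and a common constant orthogonal transformation of $E_c,F_c$. This is what makes the curvature maps well defined. To compute them it suffices to exhibit one normal frame.

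Write a fixed vector of $W_\lambda$ as $m_aE_a+m_bE_b+E_cm_c-xF_a-yF_b-F_cw$ and differentiate. We see that a normal frame is the same as a time-dependent system of linear coordinates on $W_\lambda$ such that
\begin{equation}\label{darboux}
d\varsigma=d\bigl(m_a\,dx+m_b\,dy+\la m_c,dw\ra\bigr),\qquad \mathfrak J_\lambda(t)=\{x=y=0,\ w=0\},
\end{equation}
and
\begin{align}
\dot x&=y,\qquad\dot y=m_b,\qquad\dot w=m_c,\label{N1}\\
\dot m_c&=-R_{cc}w-yR_{cb}-xR_{ca},\label{N2}\\
\dot m_b&=-m_a-R_{bb}y-\la R_{cb},w\ra,\label{N3}\\
\dot m_a&=-R_{aa}x-\la R_{ca},w\ra.\label{N4}
\end{align}
These are Hamilton's equations for
\begin{equation}\label{ham}
m_ay+\tfrac12\bigl(m_b^2+|m_c|^2+R_{aa}x^2+R_{bb}y^2+\la R_{cc}w,w\ra\bigr)+\la xR_{ca}+yR_{cb},w\ra .
\end{equation}

\subsection{Calculation of the curvature maps}
Along $\gamma$ define a metric connection $D$ and an operator $G$ by
\[
D=\nabla_t+\tfrac u2J,\qquad GY=RY+u(\nabla_YJ)p-\tfrac u2(\nabla_pJ)Y-\tfrac{u^2}4J^2Y .
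\]
Then \eqref{J1} reads
\begin{equation}\label{J3}
(D^2+G)Y=-\kappa\nu e .
\end{equation}
The operator $G$ is symmetric, because $\la GY_1,Y_2\ra-\la GY_2,Y_1\ra=u\,d\Omega(Y_1,p,Y_2)=0$.

For a section $N$ of $C$ we write $\dot N=PDN$. We identify $C$ with $\mathbb R^{n-3}$ by an orthonormal frame that is parallel for this derivative. By \eqref{lorentz},
\begin{align*}
j_1&:=D(Jp)=(\nabla_pJ)p-\tfrac u2J^2p,\\
j_2&:=D^2(Jp)=(\nabla^2_{p,p}J)p-u(\nabla_{Jp}J)p-\tfrac{3u}2(\nabla_pJ)Jp+\tfrac{u^2}4J^3p .
\end{align*}
Finally, put
\[
\phi=1/\kappa,\qquad \ell=\dot\kappa/\kappa=\phi\la j_1,e\ra,\qquad \alpha=2\phi Pj_1 .
\]

\begin{theor}\label{curv}
The curvature maps are given by
\begin{align}
\la R_{cc}w,w\ra&=\la Gw,w\ra-\tfrac14\la\alpha,w\ra^2\qquad(w\in C),\label{Rcc}\\
R_{cb}&=PGe-3\phi Pj_2+4\ell\alpha,\label{Rcb}\\
R_{bb}&=\la Ge,e\ra+6\phi^2|j_1|^2+3\phi\la j_2,e\ra-10\ell^2,\label{Rbb}\\
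R_{ca}&=-\kappa\frac{d^2}{dt^2}(\phi\alpha)-R_{cc}\alpha+\ell R_{cb},\label{Rca}\\
R_{aa}&=\kappa\frac d{dt}\bigl(\phi^{(3)}+\dot\phi R_{bb}+\phi\la R_{cb},\alpha\ra\bigr)-\la R_{ca},\alpha\ra.\label{Raa}
\end{align}
\end{theor}

\begin{proof}
\textbf{Step 1. Components of the Jacobi equation.}
Since $D$ is metric,
\[
Dp=-\tfrac{u\kappa}2e,\qquad De=\tfrac{u\kappa}2p+\tfrac12\alpha,\qquad DN=\dot N-\tfrac12\la\alpha,N\ra e .
\]
Write $Y=fp+se+N$ with $N\in C$, and put $U=\dot N+s\alpha$. By \eqref{J2} we have $\dot z=\kappa s$ and $\dot f=-u\kappa s$. Hence
\begin{equation}\label{DY}
\begin{aligned}
D(fp)&=-u\kappa sp-\tfrac{u\kappa}2fe,\\
D(se+N)&=\tfrac{u\kappa}2sp+\bigl(\dot s-\tfrac12\la\alpha,N\ra\bigr)e+U-\tfrac12s\alpha .
\end{aligned}
\end{equation}
Equation \eqref{J3} for $\xi=\vec h$ says that $(D^2+G)p=0$. Therefore $(D^2+G)(fp)=\ddot fp+u^2\kappa^2se$. Applying $D$ to the second line of \eqref{DY}, we find the $C$- and $e$-components of \eqref{J3}:
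\begin{equation}\label{system}
\dot U=-r_{cc}N-sr_{cb},\qquad \ddot s=\la\alpha,U\ra-r_{bb}s-\la r_{cb},N\ra-\kappa\nu,
\end{equation}
where
\begin{gather*}
r_{cc}N=PGN-\tfrac14\la\alpha,N\ra\alpha,\qquad r_{cb}=PGe-\tfrac12\dot\alpha,\\
r_{bb}=\la Ge,e\ra+\tfrac34\bigl(u^2\kappa^2+|\alpha|^2\bigr).
\end{gather*}

For fixed $t$, the quantities $z,s,N,\nu,\dot s,U$ are linear in $\xi$ and vanish for $\xi=\vec h$, so they are functions on $W_\lambda$. The space $\mathfrak J_\lambda(t)$ is given by $z=s=0$, $N=0$. The form \eqref{symp} is preserved by the flow and equals $\la DY_1,Y_2\ra-\la DY_2,Y_1\ra+\nu_1z_2-\nu_2z_1$. When we insert \eqref{DY}, the terms containing $f$ cancel and we get
\[
d\varsigma=d\vartheta,\qquad \vartheta=\nu\,dz+\dot s\,ds+\la U,dN\ra .
\]

\textbf{Step 2. The substitution.} Put
\[
x=z/\kappa,\qquad y=\dot x=s-\ell x,\qquad w=N+x\alpha,\qquad m_b=\dot y,\qquad m_c=\dot w .
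\]
Then \eqref{N1} holds. With $\theta=\dot\alpha-\ell\alpha$ we have $U=m_c-x\theta$ and $\dot s=m_b+\ell y+\dot\ell x$. For a function $\psi(t)$ to be chosen below, define
\[
m_a=\kappa\nu+\ell\dot s-\la\alpha,U\ra-\dot\ell y+\la\theta,w\ra+\psi x .
\]
Then
\begin{align*}
\vartheta&=\bigl(\kappa\nu+\ell\dot s-\la\alpha,U\ra\bigr)dx+\dot s\,dy+\la U,dw\ra\\
&=m_a\,dx+m_b\,dy+\la m_c,dw\ra+d\bigl(\tfrac12\ell y^2+\dot\ell xy-x\la\theta,w\ra-\tfrac12\psi x^2\bigr).
\end{align*}
So \eqref{darboux} holds. In particular these $2(n-1)$ functions are coordinates on $W_\lambda$. By \eqref{system}, modulo multiples of $x$,
\begin{align*}
\dot m_c&\equiv\dot U+y\theta\equiv-r_{cc}w-y(r_{cb}-\theta),\\
\dot m_b+m_a&\equiv\ddot s-\ell m_b-2\dot\ell y+m_a\equiv-(r_{bb}+3\dot\ell-\ell^2)y-\la r_{cb}-\theta,w\ra .
\end{align*}
Let $-R_{ca}$ be the coefficient of $x$ in $\dot m_c$, and choose $\psi$ so that the coefficient of $x$ in $\dot m_b+m_a$ vanishes. Then \eqref{N2} and \eqref{N3} hold with
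\begin{equation}\label{three}
R_{cc}=r_{cc},\qquad R_{cb}=r_{cb}-\theta,\qquad R_{bb}=r_{bb}+3\dot\ell-\ell^2 .
\end{equation}

Our coordinates are Darboux for every $t$, so they evolve by a quadratic Hamiltonian. Equations \eqref{N1}--\eqref{N3} prescribe all its partial derivatives except the one in $x$. It therefore equals \eqref{ham} for some $R_{aa}$. Thus \eqref{N4} holds too, and the frame is normal.

To obtain \eqref{Rcc}--\eqref{Rbb}, note that $j_1=\kappa(\ell e+\frac{u\kappa}2p+\frac12\alpha)$ and $\ell=\phi^2\la j_1,Jp\ra$. These give
\begin{gather*}
\tfrac14\bigl(u^2\kappa^2+|\alpha|^2\bigr)=\phi^2|j_1|^2-\ell^2,\qquad \dot\alpha=2\phi Pj_2-2\ell\alpha,\\
\dot\ell=\phi^2|j_1|^2+\phi\la j_2,e\ra-2\ell^2,
\end{gather*}
and we substitute them in \eqref{three}.

\textbf{Step 3. The symmetry.} Moving the extremal by the flow of $X_0$ produces the Jacobi field $Y=0$, $z=1$, $\nu=0$. For this field $x=\phi$, $y=\dot\phi$ and $w=\phi\alpha$. With these values, \eqref{N2} is \eqref{Rca}. Eliminating $m_a$ from \eqref{N3} and \eqref{N4} gives \eqref{Raa}.
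\end{proof}

\begin{remark}\label{dictionary}
For a vector that is vertical at time $t$, the proof gives $\eta=m_be+m_c$ and $\kappa\nu=m_a-\ell m_b+\la\alpha,m_c\ra$. So $E_a,E_b,E_c$ are identified with $\kappa^{-1}\partial_u$, with $e$ and with a frame of $C$, exactly as in \cite{LZ}. Inserting $G$, $j_1$ and $j_2$ in \eqref{Rcc}--\eqref{Rbb} gives Theorems 1 and 2 of \cite[\S5]{LZ}:
\begin{align*}
\la R_{cc}w,w\ra={}&\la Rw,w\ra+u\la(\nabla_wJ)p,w\ra+\tfrac{u^2}4|Jw|^2-\tfrac14\la\alpha,w\ra^2,\\
\kappa R_{cb}={}&P\bigl[RJp-3(\nabla^2_{p,p}J)p+4u(\nabla_pJ)Jp+4u(\nabla_{Jp}J)p\\
&\quad-u^2J^3p+8\ell(\nabla_pJ)p-4u\ell J^2p\bigr],\\
\kappa^2R_{bb}={}&\la RJp,Jp\ra-10\la(\nabla_pJ)p,e\ra^2+6|(\nabla_pJ)p|^2+3\la(\nabla^2_{p,p}J)p,Jp\ra\\
&\quad-2u\la(\nabla_{Jp}J)p,Jp\ra-6u\la(\nabla_pJ)p,J^2p\ra+u^2|J^2p|^2 .
\end{align*}
(The last formula is printed there with an additional multiple of $\la(\nabla_pJ)Jp,Jp\ra$, which is zero.)

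In the notation of \cite{LZ}, $\mathcal A(\lambda,w)=\la\alpha,w\ra$ and $\mathfrak V_1^h=-\alpha$. Formulas \eqref{Rca} and \eqref{Raa} are then Theorem 3 of \cite[\S5]{LZ}, except for two signs. In the arXiv version, the whole expression for $\rho_\lambda(c,a)$ and the first term of $\rho_\lambda(a,a)$ have the opposite sign. Step 3 shows that the structural equations force the signs given here.
\end{remark}

\section{The Comparison Theorem}\label{seccomp}

From now on $\nabla J=0$. We write vectors of $p^\perp$ as $X=ye+V$ with $V\in C$. Following \cite{LZ}, put $\widetilde Q(X)=|JX|^2-\la JX,e\ra^2$ and $Q(X)=\widetilde Q(X)-\frac34\widetilde Q(V)$. Since $Je\perp e$ and $JV\perp p$,
\begin{equation}\label{Q}
Q(X)=y^2|Je|^2+2y\la Je,JV\ra+\tfrac14|PJV|^2 .
\end{equation}
With $\omega^+=\max\{\omega,0\}$, let
\begin{multline*}
Z_T(\omega_b,\omega_c)=(n-3)\Bigl\lfloor\tfrac T\pi\sqrt{\omega_c^+}\Bigr\rfloor\\
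+\#\Bigl\{\varphi:\ 0<\varphi\le\tfrac T2\sqrt{\omega_b^+},\ \ \sin\varphi\,(\varphi\cos\varphi-\sin\varphi)=0\Bigr\}.
\end{multline*}
This is the counting function of \cite[\S6]{LZ}, where the zero at the origin is to be left out.

\begin{theor}\label{comp}
Let $\nabla J=0$, and let $\lambda:[0,T]\to\mathcal H$ be a normal extremal of charge $u$ with $Jp\neq0$ at $t=0$ (this is automatic if $\mathcal D$ is contact). Suppose that along it, for all $X=ye+V\in p^\perp$,
\begin{gather*}
\mathfrak c_by^2+\mathfrak c_c|V|^2\le\la RX,X\ra\le\mathfrak C_by^2+\mathfrak C_c|V|^2,\\
k_by^2+k_c|V|^2\le Q(X)\le K_by^2+K_c|V|^2,
\end{gather*}
with constant coefficients. Then
\[
Z_T(\mathfrak c_b+k_bu^2,\ \mathfrak c_c+k_cu^2)\le\sharp_T(\lambda(\cdot))\le Z_T(\mathfrak C_b+K_bu^2,\ \mathfrak C_c+K_cu^2).
\]
\end{theor}

We reduce the theorem to the following boundary value problem. Let $E$ be a Euclidean space, $e\in E$ a unit vector, and $S(t)$, $0\le t\le T$, a continuous family of symmetric operators on $E$. For $0<\tau\le T$ consider the curves $X:[0,\tau]\to E$ that satisfy, for some constant $\mu$,
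\begin{equation}\label{BVP}
\ddot X+SX=\mu e,\qquad X(0)=X(\tau)=0,\qquad\int_0^\tau\la X,e\ra\,dt=0 .
\end{equation}
They form a vector space. Let $d_S(\tau)$ be its dimension, and put $\sharp_T(S)=\sum_{0<\tau\le T}d_S(\tau)$.

\subsection{Reduction of the Jacobi equation}
We work in an orthonormal frame along $\gamma$ that is parallel for the metric connection $\nabla_t+uJ$. In this section a dot denotes the derivative in that frame, so $\nabla_t=\frac d{dt}-uJ$. By \eqref{lorentz} and $\nabla J=0$, both $p$ and $J$ are constant in the frame. Hence so are $\kappa$, $e$, $C$ and $E:=p^\perp$.

\begin{lemma}\label{reduction}
There are orthogonal maps $O_t$ of $E$, fixing $e$, such that the multiplicity of every $\tau\in(0,T]$ equals $d_S(\tau)$, where
\[
\la S(t)X,X\ra=\la RO_tX,O_tX\ra+u^2Q(O_tX).
\]
\end{lemma}

\begin{proof}
Since $J$ is parallel, it commutes with all the operators $R^\nabla(Y_1,Y_2)$. By the pair symmetry of the curvature tensor, this means that $R^\nabla(JY_1,Y_2)=-R^\nabla(Y_1,JY_2)$. In particular $R^\nabla(p,J^2p)=-R^\nabla(Jp,Jp)=0$, so
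\begin{equation}\label{RJe}
RJe=0 .
\end{equation}

Take $\xi\in\Pi_\lambda$, so that $Y(0)=0$ and $z(0)=0$. In our frame \eqref{J1} reads
\[
\ddot Y-uJ\dot Y+RY=-\kappa\nu e .
\]
We make the substitution
\begin{equation}\label{subst}
X=Y-uxJe,\qquad x=z/\kappa .
\end{equation}
By \eqref{J2}, $y:=\dot x=\la Y,e\ra=\la X,e\ra$ and $\la Y,p\ra=-u\kappa x$. Since $\la Je,p\ra=-\kappa$, it follows that $X\perp p$. So $X=ye+V$ with $V\in C$. Now $\dot Y=\dot ye+\dot V+uyJe$, and by \eqref{RJe} the equation becomes
\begin{equation}\label{eqX}
\ddot X-uJ\dot V-u^2yJ^2e+RX=-\kappa\nu e .
\end{equation}

The vectors $e$, $J^2e$ and $RX$ are all orthogonal to $Je$, the last one by \eqref{RJe}. Pairing \eqref{eqX} with $Je$ therefore gives $\la\ddot V-uJ\dot V,Je\ra=0$. This yields the first integral
\begin{equation}\label{integral}
\la\dot V,Je\ra=u\la JV,Je\ra+\la\dot X(0),Je\ra .
\end{equation}
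Put $\mu=-\kappa\nu-u\la\dot X(0),Je\ra$ and $A=PJ|_C$. The operator $A$ is constant and skew-symmetric. Using \eqref{integral} in the $e$-component of \eqref{eqX}, and completing the square in the $C$-component, we obtain
\begin{align*}
\ddot y+u^2\bigl(y|Je|^2+\la Je,JV\ra\bigr)+\la RX,e\ra&=\mu,\\
\bigl(\tfrac d{dt}-\tfrac u2A\bigr)^2V+u^2\bigl(-yPJ^2e-\tfrac14A^2V\bigr)+PRX&=0 .
\end{align*}
The two expressions multiplying $u^2$ are the components of $\frac12\operatorname{grad}Q(X)$, by \eqref{Q}. Let $O_t$ fix $e$ and equal $\exp(tuA/2)$ on $C$. Then $\widehat X=O_t^{-1}X$ satisfies
\begin{equation}\label{IVP}
\ddot{\widehat X}+S\widehat X=\mu e,\qquad \widehat X(0)=0 .
\end{equation}

The space $\Pi_\lambda$ is parametrized by $(\eta(0),\nu)\in E\times\mathbb R$, and
\[
\dot{\widehat X}(0)=\eta(0),\qquad \mu=-\kappa\nu-u\la\eta(0),Je\ra .
\]
Since $\kappa\neq0$, the map $\xi\mapsto\widehat X$ is an isomorphism of $\Pi_\lambda$ onto the space of all solutions of \eqref{IVP} with arbitrary constant $\mu$. Finally, $e^{\tau\vec h}_*\xi$ lies in $\Pi_{\lambda(\tau)}$ exactly when $Y(\tau)=0$ and $z(\tau)=0$. By \eqref{subst} this means that $\widehat X(\tau)=0$ and $x(\tau)=\int_0^\tau\la\widehat X,e\ra\,dt=0$.
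\end{proof}

\subsection{Counting conjugate points}

\begin{lemma}\label{sturm}
The number $\sharp_T(S)$ is finite. If $S_1(t)\le S_2(t)$ for all $t$, then $\sharp_T(S_1)\le\sharp_T(S_2)$.
\end{lemma}

\begin{proof}
On the space $H_\tau=\{X\in H^1_0([0,\tau],E):\int_0^\tau\la X,e\ra\,dt=0\}$ consider the form
\[
I(X)=\int_0^\tau\bigl(|\dot X|^2-\la SX,X\ra\bigr)dt .
\]
As $H_\tau$ embeds compactly in $L^2$, this form has eigenvalues $\varepsilon_1(\tau)\le\varepsilon_2(\tau)\le\dots\to\infty$ relative to the $L^2$ norm, and they are given by the min-max principle. By the Lagrange multiplier rule, the eigenfunctions with eigenvalue $\varepsilon$ are the nonzero solutions in $H_\tau$ of $\ddot X+(S+\varepsilon)X=\mu e$ with $\mu$ constant. Hence $d_S(\tau)=\#\{j:\varepsilon_j(\tau)=0\}$.

After rescaling time, $\tau^2\varepsilon_j(\tau)$ is the $j$th eigenvalue on $H_1$ for the potential $\tau^2S(\tau t)$. This potential depends continuously on $\tau$ in the uniform norm and tends to $0$ with $\tau$. By min-max, $\varepsilon_j$ is continuous, and it is positive for small $\tau$.

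Moreover, $\varepsilon_j$ is strictly decreasing. For $\tau<\tau'$, embed $H_\tau$ in $H_{\tau'}$ by extension by zero. Choose $X$ of unit $L^2$ norm in the span of the first $j$ eigenfunctions for $\tau$ and orthogonal to the first $j-1$ eigenfunctions for $\tau'$. Then $\varepsilon_j(\tau')\le I(X)\le\varepsilon_j(\tau)$. Equality on the left would make $X$ an eigenfunction for $\tau'$ that vanishes on $[\tau,\tau']$. Its multiplier $\mu$ would then be zero, and uniqueness for the differential equation would give $X=0$.

So $\varepsilon_j$ has exactly one zero in $(0,T]$ if $\varepsilon_j(T)\le0$, and none otherwise. Therefore $\sharp_T(S)=\#\{j:\varepsilon_j(T)\le0\}$. This number is finite, and by min-max it does not decrease when $S$ increases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Let $S_{\omega_b,\omega_c}$ be the constant operator $ye+V\mapsto\omega_bye+\omega_cV$. The maps $O_t$ preserve $y$ and $|V|$, so the operator of Lemma \ref{reduction} satisfies
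\[
S_{\mathfrak c_b+k_bu^2,\;\mathfrak c_c+k_cu^2}\le S(t)\le S_{\mathfrak C_b+K_bu^2,\;\mathfrak C_c+K_cu^2}.
\]
By Lemmas \ref{reduction} and \ref{sturm}, it remains to check that $\sharp_T(S_{\omega_b,\omega_c})=Z_T(\omega_b,\omega_c)$. For this operator, \eqref{BVP} splits into a problem for $V$ and a problem for $y$.

The first is $\ddot V+\omega_cV=0$, $V(0)=V(\tau)=0$. It has $n-3$ independent solutions if $\omega_c>0$ and $\tau\sqrt{\omega_c}\in\pi\mathbb Z$, and only the zero solution otherwise. This gives the first term of $Z_T$.

The second is $\ddot y+\omega_by=\mu$, $y(0)=y(\tau)=\int_0^\tau y\,dt=0$. Multiplying by $y$ and integrating gives $\int_0^\tau(\dot y^2-\omega_by^2)\,dt=0$, so $y=0$ if $\omega_b\le0$. If $\omega_b=\beta^2$ with $\beta>0$, then
\[
y=a_0+a_1\cos\beta(t-\tfrac\tau2)+a_2\sin\beta(t-\tfrac\tau2).
\]
With $\varphi=\beta\tau/2$, the three conditions become
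\[
a_2\sin\varphi=0,\qquad a_0+a_1\cos\varphi=0,\qquad a_0\varphi+a_1\sin\varphi=0 .
\]
The functions $\sin\varphi$ and $\varphi\cos\varphi-\sin\varphi$ have no common positive zero. So the space of solutions is one-dimensional when one of them vanishes, and zero otherwise. This gives the second term of $Z_T$.
\end{proof}

The first positive root of $\varphi\cos\varphi=\sin\varphi$ exceeds $\pi$. Hence $Z_T(\omega_b,\omega_c)>0$ exactly when $T$ is at least
\[
t_*(\omega_b,\omega_c)=\min\Bigl\{2\pi\big/\sqrt{\omega_b^+},\ \pi\big/\sqrt{\omega_c^+}\Bigr\}\in(0,\infty],
\]
where the second entry is omitted if $n=3$. This locates the first conjugate point.

\begin{cor}
If the hypotheses of Theorem \ref{comp} hold for all $t\geq0$, then the first conjugate time $t_1\in(0,\infty]$ satisfies
\[
t_*(\mathfrak C_b+K_bu^2,\ \mathfrak C_c+K_cu^2)\le t_1\le t_*(\mathfrak c_b+k_bu^2,\ \mathfrak c_c+k_cu^2).
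\]
\end{cor}

In the K\"ahler case $J^2=-\mathrm{Id}$, formula \eqref{Q} reduces to $Q(X)=y^2+\frac14|V|^2$. The hypothesis on $Q$ then holds with $k_b=K_b=1$ and $k_c=K_c=\frac14$.

\end{document}
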